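\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Ms}{\mathcal{M}}
\newcommand{\Ns}{\mathcal{N}}
\newcommand{\As}{\mathcal{A}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\lf}{\mathsf{l}}
\newcommand{\rt}{\mathsf{r}}
\newcommand{\Sig}{\boldsymbol{\Sigma}^0}
\newcommand{\Pii}{\boldsymbol{\Pi}^0}
\newcommand{\bigm@}{}
\newcommand{\BIG}{\mathrm{big}}
\newcommand{\SMALL}{\mathrm{small}}
\newcommand{\half}{\mathrm{half}}
\newcommand{\fm}[1]{\mathsf{#1}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

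\title{Hiding runs: An undecidability theorem\\ for weak and Borel separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Separation for a class $\Cs$ is the problem of deciding whether two regular languages can be told apart by a language of $\Cs$. On finite and infinite words, it is decidable for many classes defined by logic. We consider it on infinite trees, for weak monadic second-order logic and for the Borel sets, and we prove that it is undecidable in both cases.

More precisely, from a Turing machine we compute two disjoint co-B\"uchi tree languages. If the machine halts, a formula of propositional dynamic logic separates them. If it does not, no Borel set does. Hence separation is undecidable for every class between these two. It is also undecidable whether two formulas of the modal $\mu$-calculus can be separated by an alternation-free one. The proof rests on a transfer theorem that compresses instances of separation exponentially, and which we apply to itself.
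\end{abstract}

\section{Introduction}

\noindent{\bf Context.} The traditional test of our understanding of a class $\Cs$ of regular languages is \emph{membership}: deciding whether a given regular language lies in $\Cs$. A more demanding test has become standard. In the \emph{separation} problem, one is given two regular languages and looks for a language of $\Cs$ that contains one and avoids the other. On words, this problem is decidable for first-order logic~\cite{PZfo}, and it is a main tool in the study of its quantifier alternation hierarchy~\cite{PZbpol}. It is also robust. Place and Zeitoun~\cite{PZsucc} proved that for a wide family of logics, decidability of separation survives the addition of the successor relation, on finite and on infinite words.

It is natural to ask how far this approach extends. After infinite words come infinite trees, where the central class is that of \emph{weak monadic second-order logic} (WMSO), whose quantifiers range over finite sets only. It defines every regular language of infinite words, but not every regular language of infinite trees. On binary trees it has the same power as weak alternating automata~\cite{MSS} and as the alternation-free $\mu$-calculus~\cite{AN}. Its languages are Borel sets, and they reach all finite levels of the Borel hierarchy~\cite{Sku}.

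\head{State of the art.} Separation for WMSO goes back to Rabin~\cite{Rabin70}. His characterization of this logic shows that two disjoint \emph{B\"uchi} languages are always separated by a WMSO sentence, a counterpart of Lusin's theorem on analytic sets. The dual statement is false: Hummel, Michalewski and Niwi\'nski~\cite{HMN} found two disjoint \emph{co-B\"uchi} languages that no Borel set separates. So both answers occur for co-B\"uchi inputs. To our knowledge, it was not known whether one can decide between them. The closest results are the following.
\begin{itemize}
\item Membership in WMSO and in the Borel sets is decidable for deterministic inputs~\cite{NW} and for B\"uchi inputs~\cite{CKLV,SW}. By complementation, it is decidable for co-B\"uchi inputs.
\item On infinite trees, separation is decidable for deterministic automata and game automata~\cite{CS}, and for modal formulas~\cite{JK}.
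\item Separation is undecidable for deterministic tree-walking automata~\cite{Boj}. So are the separation of visibly pushdown languages by regular ones~\cite{Kop}, and of automatic relations by recognizable ones~\cite{Color}. These results concern finite objects. They give no information on WMSO, which defines all regular languages of finite trees, nor on Borel sets.
\end{itemize}

\head{Contributions.} We prove that separation is undecidable for WMSO and for the Borel sets. Both results come from a single construction. Given a Turing machine $M$, we compute two disjoint co-B\"uchi languages such that:
\begin{enumerate}
\item If $M$ halts, they are separated by a formula of propositional dynamic logic (PDL), and therefore by a WMSO sentence.
\item If $M$ does not halt, they are not separated by any Borel set.
\end{enumerate}
Thus, on co-B\"uchi inputs, these two classes have decidable membership and undecidable separation. We also show that the Borel rank needed to separate two separable languages has no computable bound, and that separation of $\mu$-calculus formulas by alternation-free formulas is undecidable over Kripke structures.

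The main step is a transfer theorem that we call \emph{halving}. Suppose that two languages are described by guessing bits at every node and checking a list of conditions. We build two new languages in which the guessed bits are stored in subtrees. These subtrees are recursively of the same kind, so that reading a bit is as hard as the separation problem itself. The first new language checks only one half of the list, and the second checks only the other half. This does not destroy separability. Indeed, a tree that violates a condition does so at some lowest place. There the bits can be read, and the half that fails reveals which language the tree belongs to. Repeated halving compresses instances exponentially, while raising the Borel rank of their separators. A program that compresses its own output then yields an infinite descent of ranks, unless $M$ halts.

Several ingredients are borrowed. Deducing undecidability from compression and self-reference is the method of fixed-point tilings~\cite{DRS} and of $\mathrm{MIP}^*=\mathrm{RE}$~\cite{MIP}; Marks, Nezhadi and Yuen~\cite{MNY} formulate it in general. Checking a computation with many small automata goes back to Kozen~\cite{Kozen}. Our lower bounds reduce all Borel sets to a pair of languages by induction on the rank, in the manner of~\cite{Sku,HMN}. The new ingredient is halving, which makes compression possible for separation.

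\head{Organization of the paper.} Sections~\ref{sec:prelim} and~\ref{sec:logic} introduce trees, Borel sets and logics. In Section~\ref{sec:main}, we state the main theorem and reduce it to two propositions, which are proved in Sections~\ref{sec:halving} and~\ref{sec:succinct}. Section~\ref{sec:appli} contains the applications.

\section{Preliminaries}\label{sec:prelim}

\subsection{Trees and classes of languages}

Let $D=\{\lf,\rt\}$ be the set of \emph{directions}. In a \emph{tree}, each node other than the root is either an $\lf$-child or an $\rt$-child of its parent, each node has at least one child of each kind, and each node $v$ carries a \emph{letter} $t(v)\in\{0,1\}$. A \emph{branch} is an infinite path from the root. For $w\in D^*$, the \emph{$w$-successors} of a node are those reached from it along a path with directions $w$. We use the same term for a set of words, as in ``$\rt^*$-successor''.

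A tree is \emph{binary} when each node has exactly one child of each kind. Its nodes are then identified with their \emph{addresses} in $D^*$. A \emph{language} is a set of binary trees. It is \emph{regular} when it is recognized by a nondeterministic parity automaton or, equivalently, defined in monadic second-order logic (MSO)~\cite{Rabin69}. It is \emph{co-B\"uchi} when it is recognized by a nondeterministic automaton whose runs must visit a given set of states finitely often on every branch.

\begin{remark}
Trees that are not binary serve only for the application to Kripke structures. A reader interested in WMSO and Borel sets may assume that all trees are binary.
\end{remark}

\head{Contractions.} Let $k\geq1$. The \emph{$k$-contraction} of a tree is the tree whose nodes are the $(D\lf^k)^*$-successors of the root, with their letters. The $d$-children of such a node are its $d\lf^k$-successors. Note that the $1$-contraction of the $k$-contraction is the $(2k+1)$-contraction.

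\subsection{Borel sets}

With the product topology, the set of binary trees is homeomorphic to the Cantor space $2^\omega$. We write $\Sig_\alpha$ and $\Pii_\alpha$ for the levels of the Borel hierarchy. All ordinals in this paper are countable. We use two classical facts~\cite[Section~22]{Kechris}: the levels are closed under continuous preimages, and for every $\alpha\geq1$, some $\Sig_\alpha$ subset of $2^\omega$ is not $\Pii_\alpha$.

It is convenient to generate Borel sets by limits. Let $\Bb_0$ consist of the continuous functions $2^\omega\to\{0,1\}$. For $\alpha>0$, let $\Bb_\alpha$ consist of the pointwise limits of sequences of functions from $\bigcup_{\beta<\alpha}\Bb_\beta$. We identify a set with its indicator function.

\begin{fact}\label{fct:baire}
The sets $\Bb_\alpha$ increase with $\alpha$, and each is closed under Boolean combinations. Every Borel subset of $2^\omega$ belongs to some $\Bb_\alpha$. For finite $j\geq1$, every $\Sig_j$ set belongs to $\Bb_j$.
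\end{fact}

\begin{proof}
Constant sequences give the inclusions. Closure follows by induction, since Boolean operations commute with pointwise limits. The last two claims follow by induction on the Borel rank, since a countable union is the limit of its finite initial unions.
\end{proof}

\subsection{Decision problems}

A language $K$ \emph{separates} $L_1$ from $L_0$ when $L_1\subseteq K$ and $K\cap L_0=\emptyset$. For a class of languages $\Cs$, the \emph{$\Cs$-separation problem} is the following.

\smallskip
\begin{tabular}{rl}
{\bf INPUT:} & Automata for two regular languages $L_0$ and $L_1$.\\
{\bf OUTPUT:} & Does some $K\in\Cs$ separate $L_1$ from $L_0$?
\end{tabular}
\smallskip

\noindent The languages of $\Cs$ need not be regular. Membership is the special case in which $L_0$ is the complement of $L_1$.

\section{Fragments of monadic second-order logic}\label{sec:logic}

\noindent{\bf Propositional dynamic logic.} Our separators are written in PDL~\cite{FL}. Its formulas $\varphi$ and programs $\pi$ are given by
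\[
\varphi::= p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\dia{\pi}\varphi,
\qquad
\pi::=\lf\mid\rt\mid\varphi?\mid\pi;\pi\mid\pi\cup\pi\mid\pi^*.
\]
The proposition $p$ holds at the nodes with letter $1$. The program $d\in D$ moves to a $d$-child, and $\varphi?$ stays in place and tests $\varphi$. The other constructs are composition, choice and iteration. The formula $\dia\pi\varphi$ holds at a node when $\pi$ can lead from it to a node satisfying $\varphi$. We write $[\pi]\varphi$ for $\neg\dia\pi\neg\varphi$. A tree satisfies a formula when its root does.

Let $\varphi^{(k)}$ be obtained from $\varphi$ by replacing each atomic program $d$ with $d;\lf;\cdots;\lf$, where $\lf$ is appended $k$ times. A direct induction gives the next fact, which remains true when nodes carry further propositions.

\begin{fact}\label{fct:contract}
The formula $\varphi^{(k)}$ holds at a node $v$ if and only if the $k$-contraction of the subtree rooted at $v$ satisfies $\varphi$.
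\end{fact}

\head{Weak logics.} WMSO is MSO with set quantifiers restricted to finite sets. We also consider the modal $\mu$-calculus with actions $\lf,\rt$ and proposition $p$, interpreted over Kripke structures. A formula is \emph{alternation-free} when no least and greatest fixed points depend on each other. We need three standard facts.
\begin{itemize}
\item Each PDL formula is equivalent, on all Kripke structures, to an alternation-free formula. Indeed, $\dia\pi$ is expressed with least fixed points, and negation applies to closed formulas only.
\item On binary trees, alternation-free formulas define exactly the WMSO languages~\cite{AN}.
\item WMSO languages are Borel, since a quantifier over finite sets is a countable union or intersection.
\end{itemize}
As classes of languages, we therefore have $\mathrm{PDL}\subseteq\mathrm{WMSO}\subseteq\mathrm{Borel}$.

\section{Reducing halting to separation}\label{sec:main}

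We first fix a format for instances of separation. Then we state the main theorem and derive it from a compression result.

\subsection{Systems of monitors}

An \emph{annotated tree} is a tree in which each node $v$ carries two more bits: a \emph{hidden bit} $h(v)$ and an \emph{alarm bit} $z(v)$. The \emph{label} of $v$ is $\lambda(v)=(t(v),h(v),z(v))$, an element of $\Lambda=\{0,1\}^3$. We say that $v$ \emph{has an alarm} when $z(v)=1$. An annotated tree is \emph{quiet} when each branch has finitely many alarms. Its \emph{value} is the hidden bit of its root. Contractions of annotated trees keep the labels. They preserve quietness and the value.

A \emph{monitor} consists of a finite set of states $Q$, an initial state, and a partial map $\delta\colon Q\times\Lambda\to Q\times Q$. It reads an annotated tree from the root, starting in the initial state. If it reaches $v$ in state $q$ and $\delta(q,\lambda(v))=(q_\lf,q_\rt)$, it reaches every $d$-child of $v$ in state $q_d$. It \emph{rejects} if it reaches a node where $\delta$ is undefined, and \emph{accepts} otherwise.

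A \emph{system} $\Ss$ is a finite nonempty list of monitors. A single monitor is viewed as a system. An annotated tree is \emph{valid} for $\Ss$ when it is quiet and accepted by all monitors of $\Ss$. For $c\in\{0,1\}$, we let $L_c(\Ss)$ be the set of trees that have a valid annotation of value $c$.

\begin{fact}\label{fct:regular}
Given a monitor $\Ms$ and $c\in\{0,1\}$, one can compute a co-B\"uchi automaton recognizing the binary trees of $L_c(\Ms)$. One can also compute a $\mu$-calculus formula which holds in a Kripke structure exactly when its unravelling is a tree of $L_c(\Ms)$.
\end{fact}

\begin{proof}
The automaton guesses the annotation and simulates $\Ms$. Its states are triples $(q,h,z)$, and those with $z=1$ must be visited finitely often. On Kripke structures, it also requires a successor for each action, and sends a copy to every successor, where the next two bits are guessed. This is an alternating co-B\"uchi automaton, and the usual translation turns it into a formula.
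\end{proof}

\subsection{Separable systems and hard systems}

A system $\Ss$ is \emph{separable} when some PDL formula holds in all trees of $L_1(\Ss)$ and in no tree of $L_0(\Ss)$.

For lower bounds, we use continuous reductions. We also have to control the complexity of the annotations, because they will later be stored in subtrees. Let $f\in\Bb_\alpha$. An \emph{$\alpha$-family for $f$} is a family $(T_\xi)_{\xi\in2^\omega}$ of binary annotated trees such that:
\begin{itemize}
\item The value of $T_\xi$ is $f(\xi)$.
\item At each fixed address, the letter of $T_\xi$ is a function of $\xi$ in $\Bb_0$, while the hidden bit and the alarm bit are functions of $\xi$ in $\Bb_\alpha$.
\end{itemize}
A system is \emph{$\alpha$-hard} when every $f\in\Bb_\alpha$ has an $\alpha$-family of valid annotated trees.

\begin{lemma}\label{lem:hard}
Let $K$ separate the binary trees of $L_1(\Ss)$ from those of $L_0(\Ss)$. If $\Ss$ is $j$-hard for a finite $j\geq1$, then $K$ is not $\Pii_j$. If $\Ss$ is $\alpha$-hard for all $\alpha$, then $K$ is not Borel.
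\end{lemma}

\begin{proof}
Consider an $\alpha$-family of valid trees for $f$, and let $t_\xi$ be the tree underlying $T_\xi$. The map $\xi\mapsto t_\xi$ is continuous, and $t_\xi\in K$ if and only if $f(\xi)=1$. So if $\Ss$ is $\alpha$-hard, every set in $\Bb_\alpha$ is a continuous preimage of $K$. Both claims now follow from Fact~\ref{fct:baire} and the strictness of the Borel hierarchy.
\end{proof}

\subsection{Main theorem: compressing a system into itself}

\begin{theorem}\label{thm:main}
Given a Turing machine $M$, one can compute a monitor $\Ms$ such that $L_0(\Ms)$ and $L_1(\Ms)$ are disjoint and the following properties hold:
\begin{enumerate}
\item If $M$ halts on the empty input, then $\Ms$ is separable.
\item Otherwise, $\Ms$ is $\alpha$-hard for every $\alpha$.
\end{enumerate}
\end{theorem}

The proof uses short names for large monitors. We write a monitor as its full transition table, with states $0,1,2,\dots$ and initial state $0$. Let $\Ns$ be the monitor with one state and no transition. It rejects everything, so it is separable.

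Fix a binary coding of Turing machines. Let $x\in\{0,1,\#\}^*$ have length $n$. Suppose that the prefix of $x$ before the first $\#$ codes a machine which, on input $x$, halts within $2^n$ steps and outputs a monitor. Then $\BIG(x)$ denotes this monitor. In all other cases, $\BIG(x)=\Ns$. Observe that $\BIG(x)$ has at most $2^n$ states and is computable in time $2^{O(n)}$.

\begin{proposition}[Compression]\label{prop:compress}
Given a word $x$, one can compute in polynomial time a monitor $\SMALL(x)$ with the following properties:
\begin{enumerate}
\item $L_0(\SMALL(x))$ and $L_1(\SMALL(x))$ are disjoint.
\item If $\BIG(x)$ is separable, then so is $\SMALL(x)$.
\item If $\BIG(x)$ is $\beta$-hard for all $\beta<\alpha$, then $\SMALL(x)$ is $\beta$-hard for all $\beta\leq\alpha$.
\end{enumerate}
\end{proposition}

We postpone the proof and first explain how the theorem follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
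Define a Turing machine $G$ as follows. It expects an input $x=e\#m\#1^k$, where $e$ is a binary word and $m$ codes a machine $M$. It simulates $M$ on the empty input for $k$ steps. If $M$ has halted, it outputs $\Ns$. Otherwise, it outputs $\SMALL(x1)$. On other inputs, it outputs $\Ns$.

The machine $G$ runs in polynomial time. Hence there is a constant $k_0$ such that $G$ halts within $2^n$ steps on all inputs of length $n\geq k_0$. Now let $e$ be the code of $G$ itself. Given $M$ with code $m$, let $x_k=e\#m\#1^k$, and let $\Ms_k$ be the output of $G$ on $x_k$. For all $k\geq k_0$, we have $\BIG(x_k)=\Ms_k$, and
\begin{equation}\label{eq:rec}
\Ms_k=\begin{cases}
\Ns&\text{if $M$ halts within $k$ steps,}\\
\SMALL(x_{k+1})&\text{otherwise.}
\end{cases}
\end{equation}
We take $\Ms=\Ms_{k_0}$. Disjointness follows from Item~1 of Proposition~\ref{prop:compress}.

Suppose that $M$ halts. Then $\Ms_k=\Ns$ is separable for all large $k$. By~\eqref{eq:rec} and Item~2, if $\Ms_{k+1}=\BIG(x_{k+1})$ is separable and $k\geq k_0$, then so is $\Ms_k$. By downward induction, $\Ms$ is separable.

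Suppose that $M$ does not halt. We show by induction on $\alpha$ that all monitors $\Ms_k$ with $k\geq k_0$ are $\alpha$-hard. By the induction hypothesis, $\BIG(x_{k+1})=\Ms_{k+1}$ is $\beta$-hard for all $\beta<\alpha$. By Item~3, $\Ms_k=\SMALL(x_{k+1})$ is $\alpha$-hard.
\end{proof}

It remains to prove Proposition~\ref{prop:compress}. We first replace a large monitor by a list of small ones. Then we shorten the list until a single monitor is left.

\begin{proposition}[Splitting]\label{prop:split}
Given a word $x$, one can compute in polynomial time a system $\Ss_x$ with the following properties:
\begin{enumerate}
\item If $\BIG(x)$ is separable, then so is $\Ss_x$.
\item For every $\alpha$, if $\BIG(x)$ is $\alpha$-hard, then so is $\Ss_x$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Halving]\label{prop:half}
There is a constant $C$ such that, given a system $\Ss$ of $2m$ monitors with at most $s$ states each, one can compute in polynomial time a system $\half(\Ss)$ of $m$ monitors with at most $Cs$ states each, with the following properties:
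\begin{enumerate}
\item $L_0(\half(\Ss))$ and $L_1(\half(\Ss))$ are disjoint.
\item If $\Ss$ is separable, then so is $\half(\Ss)$.
\item If $\Ss$ is $\beta$-hard for all $\beta<\alpha$, then $\half(\Ss)$ is $\beta$-hard for all $\beta\leq\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:compress}]
Compute $\Ss_x$, and repeat one of its monitors until there are $2^j$ of them, with $j\geq1$ as small as possible. Apply halving $j$ times, and let $\SMALL(x)$ be the remaining monitor. If the monitors of $\Ss_x$ have at most $s$ states, all monitors built along the way have at most $C^js=(2^j)^{\log_2C}s$ states. This is polynomial in $|x|$, and so is the running time. The three properties follow from Propositions~\ref{prop:split} and~\ref{prop:half}. For the third, note that the conclusion of Item~3 in Proposition~\ref{prop:half} implies its hypothesis for the next halving.
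\end{proof}

\section{Halving a system}\label{sec:halving}

In this section we prove Proposition~\ref{prop:half}. Fix a system $\Ss=(\Ms_1,\dots,\Ms_{2m})$. Its two \emph{halves} are $\Ss_0=(\Ms_1,\dots,\Ms_m)$ and $\Ss_1=(\Ms_{m+1},\dots,\Ms_{2m})$.

\subsection{Well-formed trees}

We assign roles to some nodes of a tree, starting from the root. The roles depend on the letters only.
\begin{itemize}
\item The root is a \emph{block}. A block is a \emph{constant block} if its letter is $0$, and a \emph{limit block} if its letter is $1$.
\item The \emph{spine nodes} of a limit block $u$ are its $\rt^i$-successors for $i\geq1$. Their $\lf$-children are the \emph{slots} of $u$.
\item The \emph{content} of a slot $w$ is the $1$-contraction of the subtree rooted at $w$. Its nodes are the \emph{cells} of $w$. In particular, $w$ is a cell.
\item The $\lf\rt$-successors and the $\rt\rt$-successors of a cell of $w$ are again blocks. We call them the \emph{messages} of $w$.
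\end{itemize}
A block represents one bit. A limit block represents the eventual value of the contents of its slots. The annotation of each content is in turn represented by messages. Formally, an annotated tree is \emph{well-formed} when the following conditions hold.
\begin{itemize}
\item[(W1)] Every block has an alarm. If $u$ is a constant block, all its $\lf$-children have letter $h(u)$.
\item[(W2)] If $w$ is a slot of $u$ and $h(w)\neq h(u)$, then the parent of $w$ has an alarm.
\item[(W3)] If $y$ is a cell, all its $\lf\rt$-successors have hidden bit $h(y)$, and all its $\rt\rt$-successors have hidden bit $z(y)$.
\end{itemize}

\begin{fact}\label{fct:wf}
The following properties hold in a quiet well-formed annotated tree.
\begin{enumerate}
\item There is no infinite sequence of blocks, each strictly below the previous one.
\item The content of every slot is quiet.
\item Every spine node of a limit block $u$ has an $\rt^*$-successor $v$ such that all $\rt^*\lf$-successors of $v$ have hidden bit $h(u)$.
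\end{enumerate}
\end{fact}

\begin{proof}
If one of these failed, some branch would have infinitely many alarms. For Item~1, this is by (W1). For Item~2, a branch of a content lies on a branch of the tree. For Item~3, (W2) would let us reach an alarm again and again by moving to $\rt$-children.
\end{proof}

Item~1 allows proofs by induction on blocks, in which the statement is assumed for all blocks strictly below the current one.

\head{Definition of $\half(\Ss)$.} For $1\leq j\leq m$, the $j$-th monitor of $\half(\Ss)$ accepts an annotated tree of value $c$ exactly when it is well-formed and $\Ms_{cm+j}$ accepts the content of every slot.

This monitor stores $c$, which it reads at the root, and the position of the current node in the above description of roles. To check (W1)--(W3), it passes a bounded number of bits from a node to its descendants. Inside a slot, it also stores a state of $\Ms_{cm+j}$, which it drops on entering a message. Hence it needs at most $Cs$ states for an absolute constant $C$, and can be built in polynomial time.

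By definition, an annotated tree of value $c$ is valid for $\half(\Ss)$ if and only if it is quiet and well-formed, and the monitors of $\Ss_c$ accept all contents. We now verify the three items of Proposition~\ref{prop:half}.

\head{Proof of Proposition~\ref{prop:half}: first item.} Consider two quiet well-formed annotations of the same tree, with hidden bits $h$ and $h'$. We show by induction that $h(u)=h'(u)$ for every block $u$. For a constant block, this follows from (W1). For a limit block, apply Item~3 of Fact~\ref{fct:wf} to the first annotation, and then to the second one, starting from the spine node just obtained. This gives a slot $w$ of $u$ with $h(w)=h(u)$ and $h'(w)=h'(u)$. The annotations agree on the messages of $w$ by induction, so $h(w)=h'(w)$ by (W3). Since the root is a block, both annotations have the same value.

\subsection{From a separator for $\Ss$ to a separator for $\half(\Ss)$}

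We prove the second item. Let $\kappa$ be a PDL formula that holds on $L_1(\Ss)$ and fails on $L_0(\Ss)$. We use three programs:
\[
\fm{slot}=p?;\rt;\rt^*;\lf,\qquad
\fm{msg}=((\lf\cup\rt);\lf)^*;(\lf\cup\rt);\rt,\qquad
\fm{below}=\fm{slot};(\fm{msg};\fm{slot})^*.
\]
The first leads from a block to its slots, and the second from a slot to its messages. The third leads from a block to all slots in its subtree.

We guess the hidden bit of a block by applying $\kappa$ to the contents of its slots:
\[
\fm{guess}=\big(\neg p\wedge\dia{\lf}p\big)\vee\big(p\wedge\dia{\rt;\rt^*}[\rt^*;\lf]\,\kappa^{(1)}\big).
\]
This formula never looks inside messages. For that reason it needs no recursion, but it may be wrong.

Next, we test the contents against the guesses. The finite labeled paths on which a monitor gets stuck form a regular set. By Kleene's theorem, for each $i\in\{0,1\}$ there is a PDL formula $\rho_i$, over the propositions $p,h,z$, which holds in an annotated tree exactly when some monitor of $\Ss_i$ rejects it. Let $\fm{fault}_i$ be obtained from $\rho_i^{(1)}$ by substituting $\dia{\lf;\rt}\fm{guess}$ for $h$ and $\dia{\rt;\rt}\fm{guess}$ for $z$. Finally, let
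\begin{align*}
\fm{clean}&=[\fm{below}]\,\neg(\fm{fault}_0\vee\fm{fault}_1),\\
\kappa'&=(\fm{clean}\wedge\fm{guess})\ \vee\ \dia{\fm{below}}\big(\fm{fault}_0\wedge[\fm{msg}]\,\fm{clean}\big).
\end{align*}
The only proposition in $\kappa'$ is $p$. Fix an annotated tree of value $c$ that is valid for $\half(\Ss)$. We have to show that it satisfies $\kappa'$ if and only if $c=1$.

Say that the guess is \emph{correct} at a block $u$ when $\fm{guess}$ holds at $u$ if and only if $h(u)=1$.

\begin{fact}\label{fct:fault}
Suppose that the guess is correct at all messages of a slot $w$. Then $\fm{fault}_i$ holds at $w$ if and only if some monitor of $\Ss_i$ rejects the content of $w$.
\end{fact}

\begin{proof}
By (W3), at each cell $y$ of $w$ the formulas $\dia{\lf;\rt}\fm{guess}$ and $\dia{\rt;\rt}\fm{guess}$ have truth values $h(y)$ and $z(y)$. It remains to apply Fact~\ref{fct:contract}.
\end{proof}

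\begin{lemma}\label{lem:clean}
The guess is correct at every block that satisfies $\fm{clean}$.
\end{lemma}

Let us use the lemma to finish the proof. There are two cases.

\head{Case 1:} the root satisfies $\fm{clean}$. Then the second disjunct of $\kappa'$ is false. By Lemma~\ref{lem:clean}, the first one is true exactly when $c=1$.

\head{Case 2:} the root does not satisfy $\fm{clean}$. Then the first disjunct is false. Call a slot \emph{readable} when all its messages satisfy $\fm{clean}$. The monitors of $\Ss_c$ accept all contents. Hence, by Lemma~\ref{lem:clean} and Fact~\ref{fct:fault}, no readable slot satisfies $\fm{fault}_c$. If $c=0$, this says that the second disjunct is false.

Suppose now that $c=1$. By Item~1 of Fact~\ref{fct:wf}, there is a block $u$ that fails $\fm{clean}$ while all blocks strictly below $u$ satisfy it. Some slot of $u$ then satisfies $\fm{fault}_0\vee\fm{fault}_1$, and this slot is readable. It does not satisfy $\fm{fault}_1$, so it satisfies $\fm{fault}_0$. The second disjunct is therefore true.

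\begin{proof}[Proof of Lemma~\ref{lem:clean}]
We argue by induction on the block $u$. For a constant block, the claim follows from (W1). Let $u$ be a limit block satisfying $\fm{clean}$, and let $w$ be one of its slots. The messages of $w$ satisfy $\fm{clean}$ too, so the guess is correct at all of them by induction. Since $w$ satisfies neither $\fm{fault}_0$ nor $\fm{fault}_1$, Fact~\ref{fct:fault} shows that \emph{all} monitors of $\Ss$ accept the content of $w$. This content is quiet by Fact~\ref{fct:wf}. It is thus valid for $\Ss$, with value $h(w)$. By the choice of $\kappa$, the formula $\kappa^{(1)}$ holds at $w$ if and only if $h(w)=1$.

We conclude with Item~3 of Fact~\ref{fct:wf}. If $h(u)=1$, some spine node of $u$ satisfies $[\rt^*;\lf]\kappa^{(1)}$, so $\fm{guess}$ holds at $u$. If $h(u)=0$, every spine node of $u$ has an $\rt^*\lf$-successor where $\kappa^{(1)}$ fails, so $\fm{guess}$ fails at $u$.
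\end{proof}

\subsection{From a hard system to a harder one}

We turn to the third item. Suppose that $\Ss$ is $\beta$-hard for all $\beta<\alpha$. Call a binary annotated tree \emph{perfect} when it is quiet and well-formed, and all its contents are accepted by both halves of $\Ss$. A perfect tree is valid for $\half(\Ss)$, whatever its value. Hence the following lemma suffices.

\begin{lemma}\label{lem:perfect}
For all $\beta\leq\alpha$, every $f\in\Bb_\beta$ has a $\beta$-family of perfect trees.
\end{lemma}

\begin{proof}
We use induction on $\beta$. If $\beta=0$, we take a constant block. In $T_\xi$, the root has label $(0,f(\xi),1)$, its $\lf$-child has label $(f(\xi),0,0)$, and all other labels are $(0,0,0)$.

Let $\beta>0$. Then $f$ is the pointwise limit of functions $f_i\in\Bb_{\beta_i}$, for $i\geq1$, with $\beta_i<\beta$. Since $\beta_i<\alpha$, each $f_i$ has a $\beta_i$-family $(T^i_\xi)_\xi$ of trees that are valid for $\Ss$. We define $T_\xi$ as follows.
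\begin{itemize}
\item The root has label $(1,f(\xi),1)$.
\item The spine node $\rt^i$ has label $(0,0,|f_i(\xi)-f(\xi)|)$.
\item The content of the slot $\rt^i\lf$ is $T^i_\xi$.
\item Let $y$ be a cell of the slot $\rt^i\lf$. Its hidden bit and its alarm bit, as functions of $\xi$, lie in $\Bb_{\beta_i}$. By induction, each of these two functions has a $\beta_i$-family of perfect trees. We place the members with index $\xi$ of these families at $y\lf\rt$ and $y\rt\rt$, respectively.
\item All remaining nodes have label $(0,0,0)$.
\end{itemize}
At each address, the letter is a continuous function of $\xi$. The two other bits are in $\Bb_\beta$ by Fact~\ref{fct:baire}. So this is a $\beta$-family for $f$. Conditions (W1)--(W3) hold by construction, and all monitors of $\Ss$ accept all contents.

It remains to check that $T_\xi$ is quiet. The branch $\rt^\omega$ has finitely many alarms, because $f_i(\xi)=f(\xi)$ for all large $i$. A branch starting with $\lf$ has no alarm after the root. Any other branch enters a slot $\rt^i\lf$. From there, it either follows the cells along a branch of $T^i_\xi$, or enters a message. In both cases, its remaining alarms are those of a branch of a quiet tree.
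\end{proof}

This completes the proof of Proposition~\ref{prop:half}.

\section{Splitting a large monitor}\label{sec:succinct}

We now prove Proposition~\ref{prop:split}. The idea is to write the run of $\BIG(x)$ in the hidden bits of additional nodes, along with a certificate for each transition. Each small monitor then checks one bit of this data.

We go through an intermediate model. A \emph{circuit automaton} $\As$ has the words of $\{0,1\}^s$ as states, for some $s$. It is given by a Boolean circuit of fan-in at most two, whose input is a tuple $(\sigma,\lambda,d,\sigma')\in\{0,1\}^s\times\Lambda\times D\times\{0,1\}^s$. A \emph{run} on an annotated tree assigns a state $\sigma(v)$ to each node $v$. The root gets $0^s$, and the circuit must accept $(\sigma(v),\lambda(v),d,\sigma(v'))$ whenever $v'$ is a $d$-child of $v$.

The \emph{$k$-padding} of a binary annotated tree $T$ is the binary annotated tree whose $k$-contraction is $T$, and whose other nodes have label $(0,0,0)$. We call these other nodes \emph{added}.

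\begin{lemma}\label{lem:circuit}
Given $x$, one can compute in polynomial time a circuit automaton $\As$ such that:
\begin{itemize}
\item[(a)] If $\As$ has a run on an annotated tree, then $\BIG(x)$ accepts its $1$-contraction.
\item[(b)] If $\BIG(x)$ accepts a binary annotated tree $T$, then $\As$ has a run on the $1$-padding of $T$. These runs can be chosen so that the state at each address is a fixed function of the labels on the path to that address.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:bits}
Given a circuit automaton $\As$ with $N$ gates, inputs included, one can compute in polynomial time a system such that:
\begin{itemize}
\item[(a)] If all its monitors accept an annotated tree, then $\As$ has a run on its $N$-contraction.
\item[(b)] If $\As$ has a run on a binary annotated tree $T$, then all its monitors accept the $N$-padding of $T$, once the hidden bits of the added nodes are suitably changed. Each new bit is a fixed function of the labels and states at two fixed nodes of $T$.
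\end{itemize}
\end{lemma}

In both lemmas, ``fixed'' means depending on the address under consideration, but not on $T$. We first deduce the proposition.

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Let $\Ss_x$ be the result of applying Lemmas~\ref{lem:circuit} and~\ref{lem:bits} in turn, and let $k=2N+1$.

By the two items~(a), the $k$-contraction of an annotated tree valid for $\Ss_x$ is valid for $\BIG(x)$, with the same value. So if $\kappa$ witnesses that $\BIG(x)$ is separable, then $\kappa^{(k)}$ witnesses that $\Ss_x$ is separable, by Fact~\ref{fct:contract}.

Now let $T$ be binary and valid for $\BIG(x)$. By the two items~(b), the monitors of $\Ss_x$ accept a tree $T'$ that differs from the $k$-padding of $T$ only in the hidden bits of added nodes. This tree has the same value as $T$. It is quiet, since added nodes have no alarm. Each new hidden bit is a fixed Boolean function of finitely many bits of $T$. By Fact~\ref{fct:baire}, the map $T\mapsto T'$ thus sends an $\alpha$-family for $f$ to an $\alpha$-family for $f$. Hence $\alpha$-hardness passes from $\BIG(x)$ to $\Ss_x$.
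\end{proof}

\subsection{Certifying transitions}

\begin{proof}[Proof of Lemma~\ref{lem:circuit}]
Let $n=|x|$, and write the states of $\BIG(x)$ with $n$ bits. Call a tuple $(x,q,\lambda,d,q')$ \emph{true} when $\delta(q,\lambda)$ is defined in $\BIG(x)$ and its $d$-component is $q'$. The set of true tuples is decidable in exponential time. By the theorem of Chandra, Kozen and Stockmeyer~\cite{CKS}, it is therefore accepted by a fixed alternating Turing machine working in polynomial space. We may assume that all its computations halt, and that each non-halting configuration $\gamma$ has two successors, $\gamma_\lf$ and $\gamma_\rt$. Call a configuration \emph{winning} when the machine accepts from it.

The states of $\As$ are of three kinds: $\fm{main}(q)$, $\fm{check}(q,\lambda,d,q')$, and $\fm{conf}(\gamma)$. We code them by words of a common polynomial length $s$, with $0^s$ coding $\fm{main}(0)$. The allowed steps from a node to a child are the following.
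\begin{itemize}
\item From $\fm{main}(q)$ at a node with label $\lambda$, a $d$-child gets $\fm{check}(q,\lambda,d,q')$ for some $q'$.
\item From $\fm{check}(q,\lambda,d,q')$, an $\lf$-child gets $\fm{main}(q')$. An $\rt$-child gets $\fm{conf}(\gamma)$, where $\gamma$ is the initial configuration on input $(x,q,\lambda,d,q')$.
\item From $\fm{conf}(\gamma)$, a $d$-child gets $\fm{conf}(\gamma')$. Here $\gamma'=\gamma_d$ if $\gamma$ is universal, $\gamma'\in\{\gamma_\lf,\gamma_\rt\}$ if $\gamma$ is existential, and $\gamma'=\gamma$ if $\gamma$ is halting and accepting. No step is allowed if $\gamma$ is halting and rejecting.
\end{itemize}
Given $x$, these rules can be tested in polynomial time. So a circuit for them can be computed from $x$ in polynomial time.

Consider a run of $\As$. Every node has a child in each direction. An induction on the length of the longest computation from $\gamma$ then shows that every configuration $\gamma$ in the run is winning. Hence every $\fm{check}$ state in the run corresponds to a true tuple. The $\fm{main}$ states occur exactly at the nodes of the $1$-contraction, and they describe how $\BIG(x)$ reads it without getting stuck. This proves~(a).

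For~(b), fix once and for all a winning successor for each winning existential configuration. Build the run from the root, always choosing the $q'$ that makes the tuple true, and the fixed successor at existential configurations. Such a $q'$ exists because $\BIG(x)$ accepts $T$. Each state is determined by the state and label of the parent and by the direction.
\end{proof}

\subsection{Checking one bit at a time}

\begin{proof}[Proof of Lemma~\ref{lem:bits}]
Number the gates from $1$ to $N$. An \emph{edge path} is a path $y,y_1,\dots,y_N,y'$ in which $y$ belongs to the $N$-contraction, $y_1$ is a $d$-child of $y$ for some $d$, and each later node is an $\lf$-child of the previous one. Thus $y'$ is a $d$-child of $y$ in the $N$-contraction. We read $h(y_i)$ as the value of gate $i$. In particular, an edge path spells an input $(\sigma,\lambda,d',\sigma')$ of the circuit. We impose the following conditions on all edge paths.
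\begin{itemize}
\item One condition says that $\lambda=\lambda(y)$, that $d'=d$, and that the output gate has value $1$.
\item For each gate that is not an input, one condition says that its value is correct, given the values of its arguments.
\item For each $j\leq s$, one condition says that the $j$-th bit of $\sigma$ equals the $j$-th bit of the word $\sigma'$ spelled on the edge path ending in $y$. If $y$ is the root, this bit must be $0$.
\end{itemize}
There are $O(N)$ conditions. Each is checked by a monitor with $O(N)$ states, which stores its position on the current edge path and a bounded number of bits. It accepts everything once it has left the edge paths. These monitors form our system.

For~(a), assign $0^s$ to the root. To each other node $y'$ of the $N$-contraction, assign the word $\sigma'$ spelled on the unique edge path ending in $y'$. The conditions say that this is a run. For~(b), write on each edge path the gate values for the corresponding step of the given run. They depend only on the address, the label of $y$, and the states at $y$ and $y'$.
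\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Application to weak logics and Borel sets}\label{sec:appli}

We begin with binary trees.

\begin{corollary}\label{cor:trees}
Let $\Cs$ be a class of languages with $\mathrm{PDL}\subseteq\Cs\subseteq\mathrm{Borel}$. Then $\Cs$-separation is undecidable, even for disjoint co-B\"uchi inputs. This applies to WMSO, to the Borel sets of finite rank, and to all Borel sets. For WMSO, the problem is complete for the recursively enumerable sets.
\end{corollary}

\begin{proof}
Given $M$, let $\Ms$ be the monitor of Theorem~\ref{thm:main}. Fact~\ref{fct:regular} yields co-B\"uchi automata for the binary trees of $L_0(\Ms)$ and $L_1(\Ms)$. If $M$ halts, a PDL language separates them. Otherwise, no Borel set does, by Lemma~\ref{lem:hard}. So they are $\Cs$-separable if and only if $M$ halts. Finally, WMSO-separation is recursively enumerable: one lists all sentences and tests each candidate using the decidability of MSO~\cite{Rabin69}.
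\end{proof}

\begin{remark}
The restriction to co-B\"uchi inputs cannot be replaced by a restriction to B\"uchi inputs. In that case, WMSO-separation and Borel separation both amount to disjointness~\cite{Rabin70}. Note also that covering, the generalization of separation studied in~\cite{PZsucc}, is undecidable for all lattices of languages in Corollary~\ref{cor:trees}.
\end{remark}

The separators in Theorem~\ref{thm:main} work on all trees, not only on binary ones. This gives a result over Kripke structures.

\begin{corollary}\label{cor:mu}
Given two $\mu$-calculus formulas $\varphi_0$ and $\varphi_1$, it is undecidable whether there is an alternation-free formula $\psi$ such that $\varphi_1$ implies $\psi$ and $\psi$ implies $\neg\varphi_0$.
\end{corollary}

\begin{proof}
Take for $\varphi_c$ the formula of Fact~\ref{fct:regular} for $L_c(\Ms)$. If $M$ halts, the PDL separator is invariant under unravelling and translates into a suitable $\psi$. Conversely, a suitable $\psi$ defines a Borel separator on binary trees, so $M$ halts.
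\end{proof}

Finally, even when separators exist, their topological complexity cannot be bounded effectively.

\begin{corollary}\label{cor:rank}
There is no computable function $b$ such that any two WMSO-separable languages, given by co-B\"uchi automata with at most $n$ states, are separated by a $\Pii_{b(n)}$ set.
\end{corollary}

\begin{proof}
We use the notation from the proof of Theorem~\ref{thm:main}. Suppose that $M$ halts after exactly $\tau$ steps, with $\tau\geq k_0+2$. By~\eqref{eq:rec}, Item~3 of Proposition~\ref{prop:compress} and downward induction, $\Ms_k$ is $i$-hard whenever $k_0\leq k<\tau$ and $i\leq\tau-1-k$. By Lemma~\ref{lem:hard}, the two languages of $\Ms$ have no $\Pii_{\tau-1-k_0}$ separator, although they are WMSO-separable. If $n$ bounds the number of states of their automata, a function $b$ as in the statement would give $\tau\leq b(n)+k_0$. Since $n$ is computable from $M$, this would decide the halting problem.
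\end{proof}

\section{Conclusion}

We showed that separation of regular languages of infinite trees is undecidable for every class between PDL and the Borel sets, and in particular for WMSO. The reason is a transfer theorem. A separator must deal with two languages at once, so the work of recognizing an instance can be shared between two automata that are much smaller than the original one.

Our argument does not address membership for arbitrary regular inputs. The formula built in Section~\ref{sec:halving} is only guaranteed to be right on trees that have a valid annotation, and it does not test that one exists.

Two questions on separation are left open. First, the rank of our separators grows with the running time of the machine, so we obtain nothing about a fixed finite level of the Borel hierarchy. Second, on the instances that we build, Borel separability and WMSO-separability coincide. We do not know whether they coincide for all pairs of regular languages.

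\end{document}
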